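# SHARP INVARIANCE PRINCIPLES FOR RANDOM QUADRATIC FORMS INDEXED BY AN ARBITRARY SET

Claude

*Autonomous unpublished manuscript*

Score tests of homogeneity in mixed effects models are calibrated by an invariance principle for quadratic forms that depend on a nuisance parameter. The principle of Zhu and Zhang (2006) requires differentiable coefficients, a finite-dimensional parameter and more moments than the parameter has dimensions. They left arbitrary index sets open. We treat that case under conditions that are necessary as well as sufficient. For Lipschitz coefficients, second moments are enough, and we characterize the metric spaces on which the principle holds. For coefficients controlled only by their bracketing entropy $H$, we find the exact tail condition under $\int H^\beta<\infty$ for every $\beta>0$, and also under polynomial bracketing numbers. In particular, when $\beta=1$ a finite fourth moment is necessary and sufficient. Resampling and the use of estimated parameters are also justified.

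## 1. Introduction

When all variance components of a mixed effects model vanish, the parameters describing the correlation of the random effects are not identified. It is then natural to maximize a score statistic over them. Zhu and Zhang [17] showed that the pairwise part of the score is a process

$$X_N(t)=\sum_{j\ne k}c_{jk}(t)x_jx_k=x^TC_N(t)x,\qquad t\in\Gamma. \tag{1}$$

Here $x_1,\dots,x_N$ are independent standardized scores, and $C_N(t)$ is symmetric with zero diagonal and entries bounded on $\Gamma$. Both may depend on $N$. We say that *the invariance principle holds* if $X_N$ converges weakly in $\ell^\infty(\Gamma)$ to a tight centered Gaussian process $G$.

Theorem 3 of [17] proves the principle when $\Gamma$ is a compact convex subset of $\mathbb R^q$, the coefficients are smooth, and the scores have bounded moments of an integer order $p>\max(q,2)$. Two examples show the limitations of these assumptions.

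**EXAMPLE 1** (Many nuisance parameters). For $\ell$ random effects with an unrestricted covariance matrix, $q=\ell(\ell+1)/2-1$. Four random effects thus call for ten moments. If the correlation is an unknown function of distance, $\Gamma$ is infinite dimensional.

**EXAMPLE 2** (Unknown thresholds). Suppose the random effects act only on observations whose covariate $w_j\in[0,1]^q$ lies coordinatewise below an unknown $t$. Then $c_{jk}(t)=a_{jk}\mathbf 1(w_j\le t,\ w_k\le t)$, which is discontinuous in $t$.

These examples raise three questions: (a) which index sets are allowed; (b) what tail condition is needed when the coefficients are not smooth; and (c) whether the limit can still be simulated when the scores are estimated.

For linear forms, the first two questions are answered by the Lipschitz theorem of Jain and Marcus [7] and the bracketing theorem of Ossiander [13]; see also [1]. Both need only second moments. For quadratic forms, de Jong [5] treated a single matrix and Mikosch [11] a time index. Nolan and Pollard [12] and Arcones and Giné [2] treated degenerate $U$-processes by chaining conditionally on the data, under integrability of a random or uniform entropy. Bounds for suprema of chaos processes [14, 8] assume Gaussian or sub-Gaussian variables. Koike [9] and Cai and Hu [4] approximate large finite families of forms, with errors that involve moments of high order.

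The sufficiency half of our Theorem 1 combines the argument of [7] with the conditional chaining of [2, 12]. To our knowledge, its converse and both halves of Theorem 2 are new. The proof of Theorem 2 adapts Ossiander's idea of stopping the chain, here applied to rows and columns separately.

## 2. Asymptotic distribution of a random quadratic form

The regularity conditions and all proofs are in the Appendix. The standing conditions (A1) and (A2) require uniformly integrable squared scores, convergent covariances, and eigenvalues of $C_N(t)$ that tend to zero. We write $\|\cdot\|$ for the Euclidean norm of a vector or the Frobenius norm of a matrix.

An *admissible sequence* is a sequence $(\mathcal A_m)_{m\ge0}$ of successively finer partitions with $|\mathcal A_0|=1$ and $|\mathcal A_m|\le 2^{2^m}$. The cell of $\mathcal A_m$ containing $t$ is denoted by $A_m(t)$.

### 2.1. Lipschitz coefficients

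Condition (A3) says that the $c_{jk}$ are Lipschitz for a metric $d$, with square summable Lipschitz constants. Talagrand's functional of a set $T$ is

$$\gamma_1(T)=\inf\sup_{t\in T}\sum_{m\ge0}2^m\operatorname{diam}A_m(t),$$

where the infimum is over admissible sequences of $T$. Let $\mathbb B(t,\delta)$ be the closed ball of radius $\delta$ about $t$.

**THEOREM 1.** *For a totally bounded metric space $(\Gamma,d)$, the following are equivalent.*

(i) $\lim_{\delta\to0}\sup_t\gamma_1(\mathbb B(t,\delta))=0$.

(ii) *The invariance principle holds whenever* (A1)–(A3) *hold.*

(iii) *For some distribution with mean zero and variance one, the invariance principle holds whenever the $x_j$ are i.i.d. with that distribution and* (A2), (A3) *hold.*

Statement (i) holds if the metric entropy of $\Gamma$ is integrable at zero, and in particular for bounded subsets of $\mathbb R^q$. Theorem 1 therefore contains Theorem 3 of [17], with a moment condition that no longer depends on $q$.

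### 2.2. Coefficients controlled by brackets

For $A\subset\Gamma$ put

$$D^A_{jk}=\sup_{s,t\in A}|c_{jk}(s)-c_{jk}(t)|,\qquad \Delta_N(A)=\|D^A\|.$$

The bracketing entropy $H_N(\varepsilon)$ is the logarithm of the least number of sets $A$ with $\Delta_N(A)\le\varepsilon$ that partition $\Gamma$. For $\beta>0$, consider the condition

$$\lim_{\delta\to0}\limsup_{N\to\infty}\int_0^\delta H_N(\varepsilon)^\beta\,d\varepsilon=0. \tag{2}$$

Let $\zeta$ be a square integrable variable that stochastically dominates every $|x_j|$, as in (B2). We pair entropy and tail conditions as follows.

| Case | Entropy condition | Tail condition |
|---|---|---|
| (a) | (2) with $\beta=1$ | $E\zeta^4<\infty$ |
| (b) | (2) with a given $\beta>1$ | $\sup_u u^{4\beta/(2\beta-1)}P(\zeta>u)<\infty$ |
| (c) | $H_N(\varepsilon)\le V\log(1+V/\varepsilon)$ for a constant $V$ | $u^2(\log u)P(\zeta>u)\to0$ as $u\to\infty$ |

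**THEOREM 2.** (i) *Under* (A1), (A2), (B1), (B2) *and the two conditions of any one case, the invariance principle holds.*

(ii) *Let $\Gamma$ be any infinite totally bounded metric space, and let the $x_j$ be i.i.d. with mean zero and variance one. Suppose $|x_1|$ violates the tail condition of a case. Then the invariance principle fails for some matrices satisfying* (A2), (B1) *and the entropy condition of that case.*

(iii) *In the setting of* (ii), *let $0<\beta<1$. For every distribution of $x_1$, the invariance principle fails for some matrices satisfying* (A2), (B1) *and* (2).

Thus Ossiander's theorem does not extend to quadratic forms under second moments, even with polynomial bracketing numbers. The obstruction is that the index can first locate a row carrying a large score, and then align that row with the signs of many other scores.

## 3. Resampling and estimated parameters

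### 3.1. A resampling procedure

Following [17], generate i.i.d. standard normal variables $v_{jk}$, independent of the data, and put

$$X_N^*(t)=\sqrt2\sum_{j\ne k}c_{jk}(t)x_jx_kv_{jk}.$$

Let $E_v$ denote expectation given the data. Let $BL_1$ be the set of 1-Lipschitz functions on $\ell^\infty(\Gamma)$ that are bounded by one.

**THEOREM 3.** *Assume either* (A1)–(A3) *together with statement* (i) *of Theorem 1, or the hypotheses of Theorem* 2(i). *Then $\sup_{h\in BL_1}|E_vh(X_N^*)-Eh(G)|\to0$ in probability.*

Theorem 4 of [17] needs at least four moments. For Lipschitz coefficients, two now suffice.

### 3.2. Estimated scores

Let $\hat X_N$ and $\hat X_N^*$ be computed from estimated scores $\hat x_j$.

**THEOREM 4.** *Under the hypotheses of Theorem 3 and* (C1), *both $\sup_t|\hat X_N(t)-X_N(t)|$ and $\sup_t|\hat X^*_N(t)-X^*_N(t)|$ tend to zero in probability.*

### 3.3. Examples 1 and 2 (Continued)

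In Example 1, second moments suffice for any number of random effects. Next let $c_{jk}(f)=a_{jk}f(\ell_{jk})$, where $\sum a_{jk}^2\le1$, the $\ell_{jk}\in[0,1]$ are distances, and $|f|,|f'|,|f''|\le1$. Then (A3) holds for the uniform metric, whose entropy is $O(\varepsilon^{-1/2})$ [15, Theorem 2.7.1]. So (A1) and (A2) imply the invariance principle.

In Example 2, suppose that $\sum a_{jk}^2=1$, that the eigenvalues of $(a_{jk})$ tend to zero, and that $F_N(t)=\|C_N(t)\|^2$ converges uniformly to a continuous $F$. Cutting each axis at marginal quantiles of $F_N$ gives $H_N(\varepsilon)\le q\log(1+q/\varepsilon^2)$. Under the tail condition of case (c), $X_N$ converges to a Gaussian process with covariance $2F(s\wedge t)$, whatever the dimension $q$.

## 4. Discussion

Theorems 1 and 2 are exact for the classes of coefficients they describe. They do not give a necessary and sufficient condition for one prescribed sequence of matrices. Such a criterion would involve the geometric description of suprema of Gaussian chaos, a problem we do not address; see [3] for recent progress. We have also not determined the exact tail condition for entropy bounds other than those considered in Theorem 2. Finally, the overdispersion part of the score in [17] is a sum of independent terms, and its usual conditions are unchanged.

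## APPENDIX: PROOFS AND TECHNICAL DETAILS

The letter $K$ denotes constants that do not depend on $N$, and $\|\cdot\|_p$ is the $L_p$ norm. Given a sequence of partitions, fix a point in each cell and let $\pi_mt$ be the point fixed in $A_m(t)$. For each $N$ the matrices lie in a finite-dimensional space, so suprema of the processes may be taken over countable sets.

Throughout, $\eta=(\eta_{jk})$ is independent of everything else. It is either $(\epsilon_j\epsilon_k')$, with independent random signs, or an array of i.i.d. standard normal variables. For a nonrandom matrix $B$ and $p\ge2$,

$$\begin{aligned}
\Big\|\sum B_{jk}\eta_{jk}\Big\|_p&\le p\|B\|,\\
\Big\|\sum B_{jk}\eta_{jk}\Big\|_p&\le\sqrt p\,\Big\{\sum_k\Big(\sum_j|B_{jk}|\Big)^2\Big\}^{1/2},\\
\Big\|\sum|B_{jk}\eta_{jk}|\Big\|_p&\le\sum|B_{jk}|+K\sqrt p\,\|B\|.
\end{aligned}\tag{3}$$

The first two bounds follow from the Khintchine and Minkowski inequalities, and the second also holds with $j$ and $k$ interchanged. The third is trivial for signs, and otherwise follows from Gaussian concentration.

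We also use decoupling and symmetrization [6, Chapter 3]. Let the pairs $(b_j,x_j)$ be independent and centered, and let $x'$ be an independent copy of $x$. For any bounded family of matrices with zero diagonal,

$$E\sup_B|b^TBx|\le4E\sup_B|b^TBx'|\le16E\sup_B\Big|\sum B_{jk}b_jx_k'\epsilon_j\epsilon'_k\Big|. \tag{4}$$

Put $Y(t;y,z)=\sum c_{jk}(t)y_jz_k\eta_{jk}$. All the positive results rest on the following property.

**(E)** For every $\theta>0$ there is a map $\pi:\Gamma\to\Gamma$ with finite range such that

$$\limsup_N E\sup_t|Y(t;y,z)-Y(\pi t;y,z)|\le\theta$$

for both choices of $\eta$, for $y\in\{x,\mathbf 1\}$ and for $z\in\{x',\mathbf 1\}$. Here $\mathbf 1$ is the vector of ones.

### A.1. Regularity conditions of Theorem 1

(A1) For each $N$, the $x_j$ are independent with mean zero and variance one. The $x_j^2$ are uniformly integrable over $j$ and $N$.

(A2) For all $s,t$, $2\operatorname{tr}\{C_N(s)C_N(t)\}$ has a finite limit $R(s,t)$, and $\|C_N(t)\|_{\rm op}\to0$.

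(A3) $|c_{jk}(s)-c_{jk}(t)|\le L_{jk}d(s,t)$, where $\sup_N\sum L_{jk}^2<\infty$.

**LEMMA 1.** *Conditions* (A1), (A2) *and* (E) *imply the invariance principle, with covariance $R$.*

**PROOF.** We use Theorem 5.2 of [5]. It states that a form $x^TB_Nx$ with variance one is asymptotically standard normal if $\|B_N\|_{\rm op}\to0$ and, for some numbers $M_N$,

$$M_N^4\max_j\sum_kB_{N,jk}^2\to0,\qquad \max_jEx_j^2\mathbf 1(|x_j|>M_N)\to0.$$

Row norms are bounded by the operator norm. Hence, under (A1) and (A2), the theorem applies to every linear combination of the $X_N(t)$ with positive limiting variance. The other combinations tend to zero in $L_2$. This gives convergence of the finite-dimensional distributions.

By (4) and (E), $\limsup_NE\sup_t|X_N(t)-X_N(\pi t)|\le16\theta$. Theorems 1.5.4 and 1.5.6 of [15] complete the proof. $\square$

**LEMMA 2.** *Let $\mathcal A_m$, $m\ge m_0\ge0$, be partitions with $|\mathcal A_m|\le2^{2^m}$. If $\xi_A\ge0$ and $\|\xi_A\|_{2^{m+1}}\le b_A$ for $A\in\mathcal A_m$, then*

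$$E\sup_t\sum_m\xi_{A_m(t)}\le4\sup_t\sum_mb_{A_m(t)}.$$

**PROOF.** For $u\ge2$, $P(\sup_A\xi_A/b_A>u)\le\sum_m(2/u^2)^{2^m}\le4/u^2$. Hence $E\sup_A\xi_A/b_A\le4$. $\square$

The next lemma is a special case of Talagrand's partitioning scheme [14, Theorem 1.3.2]; see also [16].

**LEMMA 3.** *Let $\mathcal F$ be a finite, nonnegative, increasing function on the subsets of a metric space $T$, and let $c>0$. Suppose that*

$$\mathcal F\Big(\bigcup_l\Gamma_l\Big)\ge ca2^m+\min_l\mathcal F(\Gamma_l) \tag{5}$$

*whenever $m\ge1$, $a>0$, the points $t_l$, $1\le l\le2^{2^m}$, are at mutual distances at least $a$, and $\emptyset\ne\Gamma_l\subset\mathbb B(t_l,a/8)$. Then $\gamma_1(T)\le K\{\mathcal F(T)/c+\operatorname{diam}T\}$ with a universal $K$.*

**PROOF OF THEOREM 1.** Assume (i) and fix $\theta>0$. For some $m_0$, we can split $\Gamma$ into at most $2^{2^{m_0}}$ sets, each with $\gamma_1<\theta$. For $m>m_0$, let $\mathcal A_m$ be the union of the $(m-1)$th partitions of these sets. Then

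$$|\mathcal A_m|\le2^{2^m},\qquad \sum_{m>m_0}2^m\operatorname{diam}A_m(t)\le2\theta.$$

Given $y$ and $z$, (3) yields $\|Y(s)-Y(t)\|_p\le p\Lambda d(s,t)$, where $\Lambda^2=\sum L_{jk}^2y_j^2z_k^2$ has bounded expectation. Apply Lemma 2 to the links $|Y(\pi_{m+1}t)-Y(\pi_mt)|$. We obtain (E) with $\pi=\pi_{m_0+1}$ and $K\theta$ in place of $\theta$. Lemma 1 gives (ii), which clearly implies (iii).

It remains to show that (iii) implies (i). A *flat chaos* on a finite set $S$ is a process

$$Z(t)=n^{-1}\sum_{j,k\le n}f_{jk}(t)g_jg_k',$$

where the $g_j,g_k'$ are independent standard normal variables and each $f_{jk}$ is 1-Lipschitz on $S$. Let $\mathcal F(T)$ be the supremum of $E\max_SZ$ over all flat chaoses on finite subsets $S$ of $T$. We use three observations.

- Adding constants to the $f_{jk}$ does not change $E\max Z$. So we may assume $|f_{jk}|\le\operatorname{diam}S$.
- Writing each normal variable as a normalized sum of $b$ others replaces $n$ by $nb$. It leaves the law of $Z$ and the set of coefficients unchanged.
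- The sum of two independent processes of the above form, with the same $n$ and coefficients $f$ and $h$, has that form with $2n$ variables on each side and coefficients $f_{jk}\pm h_{jk}$. To see this, use $(g_{j1}+g_{j2})/\sqrt2$ for the first process and $(g_{j1}-g_{j2})/\sqrt2$ for the second, and do the same with $g'$.

We verify (5). Choose nearly optimal flat chaoses $Z_l$ on sets $S_l\subset\Gamma_l$, with coefficients bounded by $a/4$. Put $n_0=2^{m-1}$, label the indices $l$ by the pairs $(\sigma,\sigma')\in\{\pm1\}^{n_0}\times\{\pm1\}^{n_0}$, and let

$$Z_l'=\frac{a}{8n_0}\sum_{j,k\le n_0}\sigma_j\sigma_k'g_jg_k'.$$

Then $E\max_lZ_l'=ca2^m$ with $c=(E|g_1|)^2/16$.

Bring all these processes to a common $n$, with $(Z_l')$ independent of $(Z_l)$. Define $Z=Z_l+Z_l'$ on $S_l$. Its coefficients are 1-Lipschitz on each $S_l$ and bounded by $3a/8$. Different sets $S_l$ are at least $3a/4$ apart, so $Z$ is a flat chaos on $\bigcup S_l$. Choosing $l$ to maximize $Z_l'$ and using independence gives (5). By Lemma 3,

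$$\gamma_1(T)\le K\{\mathcal F(T)+\operatorname{diam}T\}.$$

Suppose that (i) fails. Then there are flat chaoses $Z_i$, on sets of diameter $\delta_i\to0$, with coefficients bounded by $\delta_i$ and $E\max Z_i\ge c_1>0$. Two applications of the Khintchine–Kahane inequality [10] give $\|\max|Z_i|\|_2\le K\|\max|Z_i|\|_1$. By the Paley–Zygmund inequality, $P(\max|Z_i|>c_1/2)\ge c_2>0$.

Extend the coefficients to 1-Lipschitz functions on $\Gamma$ bounded by $\delta_i$. Replace the $2n$ normal variables by normalized sums over disjoint groups of $b$ scores. By the central limit theorem, for large $b$ the resulting form satisfies $P(\sup|X|>c_1/2)\ge c_2/2$. Its symmetric matrix has $\sum L_{jk}^2\le1/2$ and $\sup_t\|C(t)\|\le\delta_i$.

Use these matrices, padded with zeros, at increasing sample sizes $N_i$, and put $C_N=0$ for all other $N$. Then (A2) holds with $R=0$ and (A3) holds, but $\sup|X_N|$ does not tend to zero in probability. So (iii) fails. $\square$

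### A.2. Regularity conditions of Theorem 2

(B1) $(\Gamma,d)$ is totally bounded, $\sup_N\Delta_N(\Gamma)<\infty$, and $\lim_{\delta\to0}\limsup_N\omega_N(\delta)=0$, where $\omega_N(\delta)=\sup_{d(s,t)<\delta}\|C_N(s)-C_N(t)\|$.

(B2) There is a variable $\zeta\ge0$ with $E\zeta^2<\infty$ such that $P(|x_j|>u)\le P(\zeta>u)$ for all $j,N,u$.

For a square integrable $\zeta\ge0$, define

$$\psi(s)=\sup\{v\ge0:vP(\zeta^2\ge v)>s\},\qquad \Phi_m(\zeta)=\sum_{i=0}^m2^{-i}\psi(2^{-i}),$$

with $\sup\emptyset=0$. The main step is a maximal inequality that holds for every such $\zeta$.

**PROPOSITION 1.** *Let $y_1,\dots,y_N,z_1,\dots,z_N$ be independent. Suppose the $|y_j|$ are stochastically dominated by $\zeta$ and the $|z_k|$ by $\zeta'$, where $E\zeta^2\le1$ and $E\zeta'^2\le1$. For every admissible sequence,*

$$E\sup_t|Y(t;y,z)-Y(\pi_0t;y,z)|\le KS,$$

*where $K$ is universal and*

$$S=\sup_t\sum_{m\ge0}2^m\{1+\Phi_m(\zeta)+\Phi_m(\zeta')\}^{1/2}\Delta_N(A_m(t)).$$

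The signs of $y$ and $z$ can be absorbed in $\eta$, so we assume $y,z\ge0$. By quantile coupling, $y_j$ is a function of a uniform variable $U_j$ and satisfies $y_j\le \chi(U_j)$, where $\chi$ is nonincreasing and $\chi(U_j)$ has the law of $\zeta$. The $U_j$ are independent. We represent $z$ in the same way through an independent vector $U'$.

Since $u\le P\{\zeta\ge \chi(u)\}$, we have

$$U_jy_j^2\le1,\qquad\text{and}\qquad U_jy_j^2>s\ \Longrightarrow\ y_j^2\le\psi(s). \tag{6}$$

**LEMMA 4.** *For each cell $A$, let $\rho^A$ and $\bar\rho^A$ be nonrandom vectors with nonnegative entries. Assume that the entries of $\rho^A$ do not increase on passing to a subcell. Write $\rho^m=\rho^{A_m(t)}$ and $\bar\rho^m=\bar\rho^{A_m(t)}$.*

*There are sets $I_0\subset I_1\subset\cdots$, with $I_m$ determined by $U$ and $A_m(t)$, and variables $W\ge1$ and $\tau\ge0$, determined by $U$, such that*

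$$P(W>w)\le Ke^{-w/2},\qquad P(\tau>w)\le\|\rho^0\|^2/w^2,$$

*and, for all $t$ and $m$:*

(a) $|I_m|\le W2^m$;

(b) $\sum_{j\notin I_m}(y_j\rho_j^m)^2\le W\|\rho^m\|^2$, *and the same holds for $\bar\rho$;*

(c) $\sum_m2^{m/2}\sum_{j\in I_m}y_j\rho_j^m\le KW\big[\tau+\sum_m2^m\{1+\Phi_m(\zeta)\}^{1/2}\|\rho^m\|\big]$.

**PROOF.** For $A\in\mathcal A_m$, with the convention $0/0=0$, put

$$w_j^A=2^m\Big\{\frac{(\rho_j^A)^2}{\|\rho^A\|^2}+\frac{(\bar\rho_j^A)^2}{\|\bar\rho^A\|^2}\Big\},\qquad F_A=\{j:U_j<w_j^A\},\qquad Z_A=|F_A|+\sum_{j\notin F_A}w_j^Ay_j^2.$$

By (6), $Z_A$ is a sum of independent terms in $[0,1]$. Also $EZ_A\le2^{m+2}$, so $Ee^{Z_A}\le e^{7\cdot2^m}$. For $w\ge9$,

$$P\Big(\sup_{m,A}2^{-m}Z_A>w\Big)\le\sum_me^{(8-w)2^m}\le2e^{8-w}.$$

Take $W=\max(1,2\sup2^{-m}Z_A)$ and $I_m=\bigcup_{n\le m}F_{A_n(t)}$. Then (a) and (b) hold. The variable $\tau=\max_j\rho_j^0/\sqrt{U_j}$ has the stated tail by a union bound.

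To prove (c), put $I_{-1}=\emptyset$, $\tau_0=\tau$ and $\tau_n=2^{-(n-1)/2}\|\rho^{n-1}\|$ for $n\ge1$. Let $j\in I_n\setminus I_{n-1}$. If $n\ge1$, then $j\notin F_{A_{n-1}(t)}$. Together with monotonicity, this gives, for every $n\ge0$,

$$\rho_j^m\le\tau_n\sqrt{U_j},\qquad m\ge n.$$

We split the terms of (c) according to whether $U_jy_j^2\le2^{n-m}$.

For a fixed $j$, the terms that satisfy this inequality are bounded by a geometric progression in $m$ with sum at most $4\cdot2^{n/2}\tau_n$. By (a), their total over $j$ is at most

$$4W\sum_n2^{3n/2}\tau_n\le4W\Big(\tau+3\sum_n2^n\|\rho^n\|\Big).$$

In the other terms, $y_j^2\le\psi(2^{n-m})$ by (6). For a fixed $m$, the Cauchy–Schwarz inequality bounds their sum by

$$2^{m/2}\|\rho^m\|\Big\{\sum_{n\le m}W2^n\psi(2^{n-m})\Big\}^{1/2}=2^m\{W\Phi_m(\zeta)\}^{1/2}\|\rho^m\|.\qquad\square$$

**PROOF OF PROPOSITION 1.** We may assume $S<\infty$. For a given $t$, write $D^m=D^{A_m(t)}$ and $\Delta_m=\|D^m\|$.

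First apply Lemma 4 to $y$, with $\rho_j^m$ the norm of the $j$th row of $D^m$ and $\bar\rho=0$. This gives $I_m$, $W$ and $\tau$. Define

$$\kappa_k^m=\Big\{\sum_{j\notin I_m}(y_jD_{jk}^m)^2\Big\}^{1/2},\qquad\bar\kappa_k^m=\sum_{j\in I_m}y_jD_{jk}^m,\qquad P_m=\sum_{j\in I_m}y_j\rho_j^m.$$

These quantities depend only on $U$ and $A_m(t)$, and $\kappa^m$ is nonincreasing in $m$. By (b) and the triangle inequality,

$$\|\kappa^m\|\le\sqrt W\Delta_m,\qquad\|\bar\kappa^m\|\le P_m.$$

Next, conditionally on $U$, apply Lemma 4 to $z$ with the vectors $\kappa$ and $\bar\kappa$. This gives sets $J_m$ and variables $W'$ and $\tau'$. Put $Q_m=\sum_{k\in J_m}z_k\kappa_k^m$ and $T_{jk}^m=y_jz_kD_{jk}^m$. Then

$$\begin{aligned}
\sum_{j\notin I_m,\,k\notin J_m}(T_{jk}^m)^2&\le WW'\Delta_m^2,\\
\sum_{k\notin J_m}\Big(\sum_{j\in I_m}T_{jk}^m\Big)^2&\le W'P_m^2,\\
\sum_{j\notin I_m}\Big(\sum_{k\in J_m}T_{jk}^m\Big)^2&\le Q_m^2.
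\end{aligned}\tag{7}$$

The first two bounds follow from (b), and the third is the triangle inequality.

We stop chaining the entry $(j,k)$ at the first level $m$ at which it belongs to $\Sigma_m=I_m\times J_m$. With $\Sigma_{-1}=\emptyset$,

$$\begin{aligned}c_{jk}(t)-c_{jk}(\pi_0t)={}&\sum_{m\ge0}\mathbf 1\{(j,k)\notin\Sigma_m\}\{c_{jk}(\pi_{m+1}t)-c_{jk}(\pi_mt)\}\\&+\sum_{m\ge0}\mathbf 1\{(j,k)\in\Sigma_m\setminus\Sigma_{m-1}\}\{c_{jk}(t)-c_{jk}(\pi_mt)\}.\end{aligned}$$

For entries that never stop, this identity uses $\Delta_m\to0$. Since $D^{m+1}\le D^m$ entrywise,

$$|Y(t)-Y(\pi_0t)|\le\xi_0+\sum_{m\ge0}\xi_{m+1},$$

where $\xi_0=\sum_{\Sigma_0}T_{jk}^0|\eta_{jk}|$ and

$$\xi_{m+1}=\Big|\sum_{(j,k)\notin\Sigma_m}\{c_{jk}(\pi_{m+1}t)-c_{jk}(\pi_mt)\}y_jz_k\eta_{jk}\Big|+\sum_{\Sigma_{m+1}\setminus\Sigma_m}T_{jk}^m|\eta_{jk}|.$$

The variable $\xi_m$ depends on $t$ only through $A_m(t)$. By Cauchy–Schwarz, $E\xi_0\le E\{(WW')^{1/2}\|T^0\|\}\le K\Delta_0$.

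Now fix $U$ and $U'$, and let $p=2^{m+2}$. The complement of $\Sigma_m$ consists of the three blocks in (7). By (3), the first term of $\xi_{m+1}$ has $L_p$ norm at most

$$p\sqrt{WW'}\Delta_m+\sqrt p\,(\sqrt{W'}P_m+Q_m).$$

For the second term, note that $|I_{m+1}|\le Wp$ and $|J_{m+1}|\le W'p$. Cauchy–Schwarz on each block gives

$$\sum_{\Sigma_{m+1}\setminus\Sigma_m}T_{jk}^m\le pWW'\Delta_m+\sqrt p\,(W'P_m+\sqrt WQ_m).$$

By (7), the Frobenius norm of $T^m$ outside $\Sigma_m$ is at most $\sqrt{WW'}\Delta_m+\sqrt{W'}P_m+Q_m$. The last inequality of (3) therefore yields

$$\|\xi_{m+1}\|_p\le KWW'\{2^m\Delta_m+2^{m/2}(P_m+Q_m)\}.$$

Lemma 2 and Lemma 4(c) now bound the conditional expectation of $\sup_t\sum_{m\ge0}\xi_{m+1}$ by

$$KWW'\{S+W(\tau+S)+W'(\tau'+\sqrt WS)\}.$$

All moments of $W$ and $W'$ are bounded by universal constants. Both $\tau$ and $\tau'$ have tails at most $K\Delta_0^2/w^2$, and hence $L_{3/2}$ norms at most $K\Delta_0$. Hölder's inequality finishes the proof. $\square$

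**PROOF OF THEOREM 2(i).** We verify (E). We may assume $\zeta\ge1$, so that $\zeta$ also dominates the entries of $\mathbf 1$. Put $b_n=2^{\beta n}$ in cases (a) and (b). In case (c), put $b_n=2^n\exp(c2^n/4)$ with $c=(\log2)/V$.

*Step 1.* We claim that, for every $\lambda>0$,

$$2^n\{1+\Phi_n(\zeta/\lambda)\}^{1/2}\le K_\lambda b_n. \tag{8}$$

The tail conditions are invariant under scaling, so we take $\lambda=1$. In case (a), Fubini's theorem gives

$$\int_0^\infty\psi(s)\,ds=\int_0^\infty\sup_{v>w}vP(\zeta^2\ge v)\,dw\le\int_0^\infty E\zeta^2\mathbf 1(\zeta^2>w)\,dw=E\zeta^4.$$

Since $\psi$ is nonincreasing, $\Phi_n\le2E\zeta^4$.

In case (b), $vP(\zeta^2\ge v)\le Kv^{-1/(2\beta-1)}$. Hence $\psi(s)\le Ks^{1-2\beta}$ and $\Phi_n\le K4^{(\beta-1)n}$.

In case (c), $vP(\zeta^2\ge v)\le c/(2\log v)$ for large $v$. Hence $\Phi_n\le2\psi(2^{-n})\le K\exp(c2^n/2)$. This proves (8).

*Step 2.* We construct admissible sequences, depending on $N$, such that $S_{N,m}=\sum_{n\ge m}b_n\max_{A\in\mathcal A_n}\Delta_N(A)$ satisfies

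$$\limsup_NS_{N,0}<\infty,\qquad\lim_{m\to\infty}\limsup_NS_{N,m}=0. \tag{9}$$

Let $e_n=\inf\{\varepsilon:H_N(\varepsilon)\le2^n\log2\}$. Choose a partition $\mathcal B_n$ into at most $2^{2^n}$ cells, each with $\Delta_N\le e_n+2^{-n}/b_{n+1}$. Let $\mathcal A_{n+1}$ be the common refinement of $\mathcal B_0,\dots,\mathcal B_n$.

In case (c), $e_n\le K\exp(-c2^n)$, and (9) follows. In the other cases,

$$\sum_{n\ge m}2^{\beta n}e_n=\int_0^{e_m}\sum_{n\ge m:\,e_n>\varepsilon}2^{\beta n}\,d\varepsilon\le K\int_0^{e_m}H_N(\varepsilon)^\beta\,d\varepsilon.$$

By (2) and (B1), the right side is bounded for $m=0$ and large $N$. Thus $e_m\le K2^{-\beta m}$, and (2) gives (9).

*Step 3.* Write $y=y^-+y^+$, where $y_j^+=y_j\mathbf 1(|y_j|>M)$, and split $z$ in the same way. Then

$$Y(\cdot\,;y,z)=Y(\cdot\,;y^-,z^-)+Y(\cdot\,;y^+,z)+Y(\cdot\,;y^-,z^+).$$

Given $\lambda>0$ and $m$, choose $M$ so large that $\zeta_M=\zeta\mathbf 1(\zeta>M)$ satisfies $E\zeta_M^2\le\lambda^22^{-m}$. Then $\Phi_n(\zeta_M/\lambda)=0$ for $n\le m$, and $\Phi_n(\zeta_M/\lambda)\le\Phi_n(\zeta/\lambda)$ for all $n$.

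Apply Proposition 1 to $y^+/\lambda$ and $z/\|\zeta\|_2$. By (8),

$$E\sup_{s,t}|Y(s;y^+,z)-Y(t;y^+,z)|\le K\lambda S_{N,0}+K_\lambda S_{N,m},$$

where $K$ does not depend on $\lambda$, and neither constant depends on $m$ or $M$. The same bound holds for $Y(\cdot\,;y^-,z^+)$. By (9), we can make it arbitrarily small for large $N$ by choosing first $\lambda$ and then $m$. This fixes $M$.

*Step 4.* By (3), the process $Y^-=Y(\cdot\,;y^-,z^-)$ satisfies

$$\|Y^-(s)-Y^-(t)\|_p\le pM^2\|C_N(s)-C_N(t)\|.$$

For any $n$, Lemma 2 gives $E\sup_t|Y^-(t)-Y^-(\pi_nt)|\le KM^2S_{N,n}$.

There are at most $2^{2^{n+1}}$ pairs $(\pi_ns,\pi_nt)$. If $d(s,t)<\delta$, the two corresponding matrices differ in norm by at most $2\max_{A\in\mathcal A_n}\Delta_N(A)+\omega_N(\delta)$. Bounding the maximum over these pairs in $L_p$, with $p=2^{n+1}$, we get

$$E\sup_{d(s,t)<\delta}|Y^-(s)-Y^-(t)|\le KM^2\{S_{N,n}+2^n\omega_N(\delta)\}.$$

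Choose $n$ large and then $\delta$ small, and let $\pi$ map each point to a point of a finite net at distance less than $\delta$. This proves (E), and Lemma 1 applies. $\square$

**PROOF OF THEOREM 2(ii) AND (iii).** Use the scores in two disjoint groups: the rows $x_j$, $j\in I$, and the columns $x_k$, $k\in J$, where $|J|=r$. Given a finite set $\mathcal T\subset\mathbb R^I$, consider the forms

$$X(a,\sigma)=r^{-1/2}\Big(\sum_{j\in I}a_jx_j\Big)\Big(\sum_{k\in J}\sigma_kx_k\Big),\qquad a\in\mathcal T,\ \sigma\in\{\pm1\}^J.$$

Their symmetric matrices have norm at most $\|a\|$, and $H\le r+\log|\mathcal T|$. A cell in which $|a_j|\le\bar a_j$ for all $j$ has $\Delta\le\sqrt2\|\bar a\|$, whatever the values of $\sigma$. By the law of large numbers, with probability tending to one as $r\to\infty$,

$$\max|X|\ge\tfrac12E|x_1|\,\sqrt r\,\max_{a\in\mathcal T}\Big|\sum_ja_jx_j\Big|. \tag{10}$$

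We construct sequences of such families that satisfy the entropy condition, have bounded $\Delta(\Gamma)$ and have $\max\|C\|\to0$, but for which $\max|X|$ does not tend to zero in probability. Map $\Gamma$ onto each family, and place the families at increasing sample sizes as in the proof of Theorem 1. Then (B1) holds, (A2) holds with $R=0$, and the invariance principle fails. Note that multiplying the matrices by a positive number multiplies $\int_0^\infty H^\beta$ by that number.

*The case $\beta<1$.* Take $\mathcal T=\{\pm r^{-1/2}\}^r$. Then $\int H^\beta\le2(2r)^\beta$, while $\max|X|/r\to(E|x_1|)^2$ in probability. Divide the matrices by $r$.

*Cases* (b) *and* (c). For large $u$, let $M=\lceil1/P(|x_1|>u)\rceil$, so that $M\ge u^2$. Let $\mathcal T$ consist of the $M$ coordinate vectors of $\mathbb R^M$, multiplied by $M^{-1/2}$. Dividing the rows into $n\le M$ nearly equal groups gives cells with $\Delta\le2/\sqrt n$. Therefore

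$$H(\varepsilon)\le\log\lceil4/\varepsilon^2\rceil\quad\text{for }\varepsilon\ge2/\sqrt M,\qquad H(\varepsilon)\le r+\log M\quad\text{for all }\varepsilon.$$

Some row exceeds $u$ in absolute value with probability at least $1-e^{-1}$. By (10), for large $r$, with probability at least $1/2$,

$$\max|X|\ge\tfrac12E|x_1|\,g,\qquad g=u\sqrt{r/M}.$$

In case (b), take $r=\lceil M^{1/(2\beta)}\rceil$. Then $\int H^\beta\le K$ and $g\ge uM^{-(2\beta-1)/(4\beta)}$. If the tail condition fails, $g\to\infty$ along a sequence of values of $u$. Divide the matrices by $g$.

In case (c), take $r=\lceil\log M\rceil$. Then $H(\varepsilon)\le6\log(1+2/\varepsilon)$ and $g^2\ge u^2(\log u)P(|x_1|>u)$. If the tail condition fails, $g$ stays away from zero along a sequence. No rescaling is needed, because $\|C\|\le M^{-1/2}\to0$.

*Case* (a). Suppose $Ex_1^4=\infty$. Put $\mu_l=P(|x_1|\ge2^l)$, so that $0<\mu_l\le4^{-l}$. Then $\Theta=\sum_{l=0}^L16^l\mu_l\to\infty$ as $L\to\infty$. Fix $L$ with $\Theta\ge1$, and for $0\le l\le L$ set

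$$\delta=\frac1{r\sqrt\Theta},\qquad n_l=\lceil1/\mu_l\rceil,\qquad k_l=\Big\lceil\frac{r4^l\mu_l}{\sqrt\Theta}\Big\rceil,\qquad\rho_l=\frac{4^l\delta}{\sqrt{k_ln_l}}.$$

Take $r$ so large that $k_l\le2r4^l\mu_l/\sqrt\Theta$ for all $l\le L$.

For each $l$, the rows include $k_l$ blocks of length $n_l$. Let $\mathcal T$ consist of the vectors having exactly one nonzero entry in each block, equal to $\pm\rho_l$ in a block of type $l$. Then $\|a\|\le1/r$. By Cauchy–Schwarz,

$$\log|\mathcal T|=\sum_lk_l\log(2n_l)\le2r\Big\{\sum_l\mu_l\log^2(4/\mu_l)\Big\}^{1/2}\le Kr.$$

For an integer $h\ge0$, cut each block of type $l$ into at most $64^{(l-h)_+}$ pieces of length at most $n_l64^{-(l-h)_+}+1$. Classify the vectors $a$ by the pieces containing their nonzero entries. Each class has

$$\|\bar a\|^2\le\delta^2\sum_l16^l\{64^{-(l-h)_+}+\mu_l\}\le2\cdot16^h\delta^2+r^{-2}.$$

Thus, with $\varepsilon_h=2\cdot4^h\delta+2/r$, we have $H(\varepsilon_h)\le(\log64)\sum_lk_l(l-h)_+$. Since $\varepsilon_0\le4/r$,

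$$\int_0^\infty H\le Kr\varepsilon_0+K\delta\sum_lk_l\sum_h4^h(l-h)_+\le K+K\delta\sum_l4^lk_l\le K,$$

with $K$ independent of $L$ and $r$. Also $\Delta(\Gamma)\le\varepsilon_L\le1$ for large $r$.

A block of type $l$ contains a score of absolute value at least $2^l$ with probability at least $1-e^{-1}$. With probability tending to one as $r\to\infty$, at least half of the blocks of every type do so. On that event,

$$\max_a\sum_ja_jx_j\ge\frac12\sum_l2^lk_l\rho_l\ge\frac{\delta\sqrt r}{2\sqrt2\,\Theta^{1/4}}\sum_l16^l\mu_l=\frac{\Theta^{1/4}}{2\sqrt{2r}}.$$

By (10), for large $r$, $\max|X|\ge\Theta^{1/4}E|x_1|/6$ with probability at least $1/2$. Divide the matrices by $\Theta^{1/4}$ and let $L\to\infty$. $\square$

**REMARK 1.** The counterexamples can be given the normalization $\|C_N(t)\|=1$ used in [17]. On new variables, add a diagonal block $\{1-\|C_N(t)\|^2\}^{1/2}B_N$, where $B_N$ has zero diagonal, $\|B_N\|=1$ and $\|B_N\|_{\rm op}\to0$. The scalar factor is constant in $t$ for Theorem 2 and Lipschitz for Theorem 1, so the hypotheses are preserved. The Gaussian limit would be constant in $t$, but the increments of the process change only by a uniform $o_p(1)$ term.

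### A.3. Regularity conditions of Theorems 3 and 4

Theorem 3 needs no further condition. For Theorem 4 we assume the following.

(C1) $\hat x_j=x_j+N^{-1/2}h_N^T\dot x_j+r_j$, where $h_N=O_p(1)$ has fixed dimension and $\sum r_j^2=o_p(1)$. The pairs $(x_j,\dot x_j)$ are independent over $j$, and the $\|\dot x_j\|^2$ are uniformly integrable.

**REMARK 2.** By Taylor's formula, the expansion in (C1) holds for a root-$N$ consistent estimator if the second derivatives of the scores have local envelopes with bounded second moments.

**PROOF OF THEOREM 3.** Property (E) has been proved under either set of hypotheses. Applying the first inequality of (4) conditionally on $v$ gives

$$\limsup_NE\sup_t|X_N^*(t)-X_N^*(\pi t)|\le4\sqrt2\,\theta.$$

Given the data, $X_N^*$ is Gaussian with covariance $2\sum b_{jk}x_j^2x_k^2$, where $b_{jk}=c_{jk}(s)c_{jk}(t)$. By (A2),

$$\sum|b_{jk}|\le K,\qquad\max_j\sum_k|b_{jk}|\le\|C_N(s)\|_{\rm op}\|C_N(t)\|_{\rm op}\to0.$$

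Replacing each $x_j^2$ by $\min(x_j^2,M)$ changes the covariance in $L_1$ by at most $K\sup_{j,N}E(x_j^2-M)_+$. The truncated sum has variance at most $KM^4\sum_j(\sum_k|b_{jk}|)^2\to0$. So the conditional covariance tends to $R(s,t)$ in probability.

The assertion therefore holds for $X_N^*\circ\pi$ and $G\circ\pi$. Replacing $X_N^*$ and $G$ by these processes changes the bounded Lipschitz distance by at most $K\theta+o(1)$ in expectation. Let $\theta\to0$. $\square$

**PROOF OF THEOREM 4.** Put $e=\hat x-x$. By (C1), $\|e\|=O_p(1)$ and $\max_j|e_j|=o_p(1)$. We have

$$\hat X_N(t)-X_N(t)=e^TC_N(t)e+2e^TC_N(t)x.$$

Property (E) with $y=z=\mathbf 1$ and normal $\eta$ gives $\limsup_N\sup_t\|C_N(t)-C_N(\pi t)\|\le2\theta$. Hence $\sup_t\|C_N(t)\|_{\rm op}\to0$, and the first term is uniformly negligible.

Since $\|a\|\le KE|\sum_j\epsilon_ja_j|$, symmetrization and (E) give

$$\limsup_NE\sup_t\|\{C_N(t)-C_N(\pi t)\}x\|\le K\theta,\qquad E\sup_t\|C_N(t)x\|=O(1). \tag{11}$$

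This disposes of the contribution of $(r_j)$. It remains to treat $N^{-1/2}\dot x^TC_N(t)x$, and we may take $\dot x_j$ scalar.

Truncate $\dot x_j$ at $M$ and center it. This gives $N^{-1/2}\dot x=w+N^{-1/2}b+r'$, where $w$ is nonrandom with bounded norm, the $b_j$ are centered with $|b_j|\le2M$, and $E\|r'\|^2$ is uniformly small for large $M$. We treat the three terms in turn.

- By (11), $\sup_t|r'^TC_N(t)x|$ is small in probability for large $M$.
- For each $t$, $E\{w^TC_N(t)x\}^2=\|C_N(t)w\|^2\to0$. By (11), the convergence in probability is uniform in $t$.
- By (4) and the contraction principle [10, Theorem 4.4], $E\sup_t|b^TC_N(t)x|\le32M\,E\sup_t|Y(t;\mathbf 1,x')|=O(1)$. The factor $N^{-1/2}$ makes this term negligible.

Finally,

$$\hat X_N^*(t)-X_N^*(t)=\sqrt2\sum c_{jk}(t)(e_jx_k+x_je_k+e_je_k)v_{jk}.$$

Apply the contraction principle given the data. It bounds the conditional expected supremum of each of the three sums by $\max_j|e_j|$, or its square, times the same quantity with $e$ replaced by $\mathbf 1$. The latter quantities are $O_p(1)$ by (E) and (A2). $\square$

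## REFERENCES

[1] Andersen, N. T., Giné, E., Ossiander, M. and Zinn, J. (1988). The central limit theorem and the law of iterated logarithm for empirical processes under local conditions. *Probab. Theory Related Fields* **77** 271–305.

[2] Arcones, M. A. and Giné, E. (1993). Limit theorems for $U$-processes. *Ann. Probab.* **21** 1494–1542.

[3] Bednorz, W., Martynek, R. and Meller, R. (2026). Operator-norm Sudakov minoration for Gaussian chaos of order two. arXiv:2609.23558.

[4] Cai, L. and Hu, Q. (2026). Approximation theorems for high-dimensional canonical $U$-statistics: Gaussian chaos and phase transition. arXiv:2609.20529.

[5] de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* **75** 261–277.

[6] de la Peña, V. H. and Giné, E. (1999). *Decoupling: From Dependence to Independence*. Springer, New York.

[7] Jain, N. C. and Marcus, M. B. (1975). Central limit theorems for $C(S)$-valued random variables. *J. Funct. Anal.* **19** 216–231.

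[8] Klochkov, Y. and Zhivotovskiy, N. (2020). Uniform Hanson–Wright type concentration inequalities for unbounded entries via the entropy method. *Electron. J. Probab.* **25**.

[9] Koike, Y. (2023). High-dimensional central limit theorems for homogeneous sums. *J. Theoret. Probab.* **36** 1–45.

[10] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

[11] Mikosch, T. (1991). Functional limit theorems for random quadratic forms. *Stochastic Process. Appl.* **37** 81–98.

[12] Nolan, D. and Pollard, D. (1988). Functional limit theorems for $U$-processes. *Ann. Probab.* **16** 1291–1298.

[13] Ossiander, M. (1987). A central limit theorem under metric entropy with $L_2$ bracketing. *Ann. Probab.* **15** 897–919.

[14] Talagrand, M. (2005). *The Generic Chaining*. Springer, Berlin.

[15] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer, New York.

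[16] van Handel, R. (2018). Chaining, interpolation and convexity II: The contraction principle. *Ann. Probab.* **46** 1764–1805.

[17] Zhu, H. and Zhang, H. (2006). Generalized score test of homogeneity for mixed effects models. *Ann. Statist.* **34** 1545–1569.
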